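\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fB}{\widehat{\dot{B}}{}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\ha}{\widehat{a}}
\newcommand{\hb}{\widehat{b}}
\newcommand{\hatm}{\widehat{m}}
\newcommand{\n}[1]{\|#1\|}

\begin{document}

\title[The rotating Navier--Stokes--Korteweg system]
{A short proof of large-data global existence for the $3$D rotating compressible Navier--Stokes--Korteweg system}
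\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a viscous capillary compressible fluid rotating in $\R^3$.
Fujii and Zhang proved that large data in critical Fourier--Besov spaces based on $\widehat{L^p}$, $2\leq p<3$, generate unique global solutions when $1\ll|\Omega|\ll1/\varepsilon$, where $\Omega$ is the rotation speed and $\varepsilon$ is the Mach number.
We give a short, self-contained proof of this theorem, and show at the same time that $|\Omega|\varepsilon$ need only be bounded.
The solution is obtained from one contraction on the whole time half-line, centered at the linear flow.
No Strichartz estimate is used: the square of the linear flow is shown to be small by one integration by parts in time and dominated convergence.
\end{abstract}
\maketitle

\section{Introduction}
We study the Cauchy problem on $\R^3$ for the compressible Navier--Stokes--Korteweg system with the Coriolis force. In terms of the density $\rho>0$ and the momentum $m\in\R^3$, it is
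\begin{equation}\label{eq:orig}
\begin{cases}
\partial_t\rho+\div m=0,\\[2pt]
\partial_t m+\div\Big(\dfrac{m\otimes m}{\rho}\Big)+\Omega\, e_3\times m+\dfrac{\nabla P(\rho)}{\varepsilon^2}
=\mathcal{L}\Big(\dfrac{m}{\rho}\Big)+\kappa\rho\nabla\Delta\rho .
\end{cases}
\end{equation}
Here $\mathcal L=\mu\Delta+(\mu+\lambda)\nabla\div$ with $\mu>0$ and $2\mu+\lambda>0$. The constant $\kappa>0$ measures capillarity, $\varepsilon>0$ is the Mach number, and $\Omega\in\R$ is the speed of rotation about $e_3=(0,0,1)$. The pressure $P$ is real analytic, with positive derivative, at a reference density. As in \cite{FZ}, we normalize this density to $1$ and take $P'(1)=2\mu+\lambda=1$.

Writing $\rho=1+\varepsilon a$ turns \eqref{eq:orig} into
\begin{equation}\label{eq:main}
\begin{cases}
\partial_t a+\varepsilon^{-1}\div m=0,\\
\partial_t m-\mathcal Lm+\Omega\, e_3\times m+\varepsilon^{-1}\nabla a-\kappa\varepsilon\nabla\Delta a=\div F,\\
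(a,m)|_{t=0}=(a_0,m_0),
\end{cases}
\end{equation}
where the data do not depend on $\varepsilon$ or $\Omega$. With the notation
\begin{equation}\label{eq:triple}
h:=\varepsilon a,\qquad b:=\nabla h,\qquad V:=(a,b,m),\qquad Q(h):=\frac{P(1+h)-P(1)-h}{h^2},
\end{equation}
the flux is $F=\mathcal F(V)$, where
\begin{equation}\label{eq:flux}
\begin{split}
\mathcal F(V):={}&-\frac{m\otimes m}{1+h}-\mu\nabla\Big(\frac{hm}{1+h}\Big)-\kappa\, b\otimes b\\
&+\Big\{\kappa h\div b+\frac\kappa2|b|^2-(\mu+\lambda)\div\Big(\frac{hm}{1+h}\Big)-Q(h)a^2\Big\}\operatorname{Id}.
\end{split}
\end{equation}
Thus $\div\mathcal F(V)$ is the nonlinearity called $N_\varepsilon[a,m]$ in \cite{FZ}. Our purpose is to give an elementary proof that this system is globally solvable for large data under fast rotation.

We first recall some earlier work. Without rotation, the small-data theory in critical Besov spaces is due to Danchin \cite{Da} for $\kappa=0$ and to Danchin and Desjardins \cite{DD} for $\kappa>0$. Fujii and Li \cite{FL} treated the two-dimensional Korteweg system at low Mach number for large data in Fourier--Besov spaces. For incompressible fluids, fast rotation is known to produce global solutions from large data. On the torus this rests on an analysis of resonances \cite{BMN}, and in $\R^3$ on Strichartz estimates \cite{CDGG,IT}.

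For compressible rotating fluids, singular limits of weak solutions were studied in \cite{FGN} and, with capillarity, in \cite{Fa}; there the RAGE theorem gives local decay of the fast waves. Strichartz estimates for the mixture of acoustic and inertial waves were established by Ngo and Scrobogna \cite{NS} and by Fujii and Watanabe \cite{FW1}. The latter authors then proved large-data global existence for $\kappa=0$ in \cite{FW2}, and the low Mach number limit of their solutions was recently obtained in \cite{LLLY}.

The case $\kappa>0$ was settled by Fujii and Zhang \cite{FZ}, whose proof is the only one we know of. It takes an $L^2$-based Strichartz estimate from earlier work and extends it to $\widehat{L^p}$ by complex interpolation. A local solution is then continued by a bootstrap on two coupled norms, one of Fourier--Besov type and one of $L^q$-Besov type, with separate estimates in three frequency ranges.

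We prove the following statement; the spaces are defined in Section~\ref{sec:pre}. It contains \cite[Theorem~1.1]{FZ}, which gives the same conclusion for some constant $c_0>0$ depending on the data.

\begin{thm}\label{thm:main}
Let $2\leq p<3$, let $c_0>0$ be arbitrary, and let
\[
a_0\in\fB^{\frac3p-3}_{p,1}(\R^3)\cap\fB^{\frac3p}_{p,1}(\R^3),\qquad
m_0\in\fB^{\frac3p-3}_{p,1}(\R^3)\cap\fB^{\frac3p-1}_{p,1}(\R^3).
\]
There is $\Omega_0=\Omega_0(p,\mu,\kappa,P,c_0,a_0,m_0)>0$ such that, whenever
\begin{equation}\label{eq:regime}
\Omega_0\leq|\Omega|\leq\frac{c_0}{\varepsilon},
\end{equation}
the system \eqref{eq:main} with $F=\mathcal F(V)$ has a unique global solution satisfying
\[
a,\ \varepsilon\nabla a,\ m\in\tC\big([0,\infty);\fB^{\frac3p-3}_{p,1}(\R^3)\cap\fB^{\frac3p-1}_{p,1}(\R^3)\big)\cap L^1\big(0,\infty;\fB^{\frac3p+1}_{p,1}(\R^3)\big)
\]
and $\rho=1+\varepsilon a>0$.
\end{thm}

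\begin{rem}
We comment on the method and on the origin of its ingredients. Let $L$ denote the linear flow of the data.
\begin{itemize}
\item
Dispersion is applied only to $L$, and only to show that $\mathcal F(L)$ tends to zero. A contraction around $L$ then gives the global solution directly, so no local theory or bootstrap is needed. The idea of asking for smallness of the nonlinearity at the linear flow, and of absorbing the large linear terms with an exponential weight, is taken from Chemin and Gallagher \cite{CG1,CG2}. Li, Sun and Yang \cite{LSY} used it for incompressible rotating fluids with special data in Fourier--Besov spaces. Our weighted norm is of Bielecki's type \cite{Bi}.
\item
Since no rate is needed, we may localize the data in frequency, as in \cite{CDGG}, and expand the space-time $L^4$ norm of each wave by Plancherel's theorem. It then suffices that the dispersion relations are analytic and not affine. This observation, Lemma~\ref{lem:disp}, replaces the Strichartz theory and is the main simplification. Filtering the oscillations and integrating by parts in time are classical devices; see \cite{Sc,BMN}. The price is that $\Omega_0$ is not explicit, whereas the proof in \cite{FZ} bounds it in terms of the norms and the high-frequency tail of the data.
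\item
From \cite{FW2,FZ} we keep the momentum formulation, the Lyapunov functional of Lemma~\ref{lem:energy} (slightly simplified), and the treatment of viscosity and capillarity as a source for the inviscid waves. The estimates of Section~\ref{sec:pre} are of a standard kind; compare \cite[Chapter~2]{BCD}. All of these are proved below.
\end{itemize}
\end{rem}

Section~\ref{sec:pre} introduces the spaces and the product estimates. Section~\ref{sec:lin} contains the two linear lemmas, and Section~\ref{sec:pf} proves Theorem~\ref{thm:main}.

From now on $2\leq p<3$, $0<\varepsilon\leq1$ and $0<|\Omega|\varepsilon\leq c_0$; the restriction $\varepsilon\leq 1$ follows from \eqref{eq:regime} once $\Omega_0\geq c_0$. The letters $C$ and $c$ denote positive constants which may depend on $p,\mu,\kappa,P,c_0$, but never on $\Omega$, $\varepsilon$ or time. An intersection of spaces carries the sum of the norms.

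\section{Preliminaries}\label{sec:pre}
Let $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$ and $1/p+1/p'=1$. For $j\in\mathbb Z$, set
\[
A_j:=\{2^j\leq|\xi|<2^{j+1}\},\qquad \n{f}_j:=\n{\widehat f}_{L^{p'}(A_j)}.
\]
The Fourier--Besov and Chemin--Lerner norms are
\[
\n{f}_{\fB^s_{p,1}}:=\sum_{j\in\mathbb Z}2^{js}\n{f}_j,\qquad
\n{f}_{\widetilde{L^\infty}(0,T;\fB^s_{p,1})}:=\sum_{j\in\mathbb Z}2^{js}\sup_{0<t<T}\n{f(t)}_j,
\]
and $\tC:=C\cap\widetilde{L^\infty}$. Smooth dyadic cut-offs, as used in \cite{FZ}, give equivalent norms. We abbreviate
\begin{gather*}
B^s:=\fB^{\frac3p+s}_{p,1}(\R^3),\qquad X:=B^{-3}\cap B^{-1},\qquad Y:=B^{-2}\cap B^0,\\
\n{f}_{E_T}:=\n{f}_{\widetilde{L^\infty}(0,T;X)}+\n{f}_{L^1(0,T;B^1)}.
\end{gather*}
The class in Theorem~\ref{thm:main} is the Banach space $E:=\tC([0,\infty);X)\cap L^1(0,\infty;B^1)$, with norm $\n{\cdot}_{E_\infty}$.

H\"older's inequality gives $\n{\widehat f}_{L^1(A_j)}\leq C2^{3j/p}\n{f}_j$. For $s\leq0$ we can therefore, as usual, represent each element of $B^s$ by the distribution whose Fourier transform is locally integrable on $\R^3$. Then
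\begin{equation}\label{eq:basic}
\n{f}_{L^\infty}\leq C\n{f}_{B^0},\qquad \n{\nabla f}_X\sim\n{f}_Y,\qquad \n{\nabla f}_{B^0}\sim\n{f}_{B^1}.
\end{equation}

\begin{lemm}\label{lem:prod}
For every $\theta>0$, with $C$ independent of $\theta$,
\begin{align}
\n{fg}_Y&\leq C\n{f}_{B^0}\n{g}_Y,\label{eq:module}\\
\n{fg}_Y&\leq C\big(\theta\n{f}_X\n{g}_{B^1}+\theta^{-1}\n{f}_{B^1}\n{g}_X\big).\label{eq:bilinear}
\end{align}
If $G$ is analytic at $0$ and $\n{h}_{B^0},\n{h'}_{B^0}$ are small enough, depending on $G$ and $p$, then
\begin{equation}\label{eq:comp}
\n{G(h)f}_Y\leq C_G\n{f}_Y,\qquad \n{(G(h)-G(h'))f}_Y\leq C_G\n{h-h'}_{B^0}\n{f}_Y.
\end{equation}
\end{lemm}
\begin{proof}
We claim that
\begin{equation}\label{eq:prod}
\n{fg}_{B^{s_1+s_2}}\leq C\n{f}_{B^{s_1}}\n{g}_{B^{s_2}}\qquad\text{if } s_1,s_2\leq0\text{ and } s_1+s_2\geq-2.
\end{equation}
The norms are $\ell^1$ sums and the claim is symmetric. We may thus assume that $\widehat f$ and $\widehat g$ vanish outside $A_k$ and $A_l$ respectively, with $k\leq l$ and $\n{f}_k=\n{g}_l=1$.

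If $k\leq l-2$, then $\n{fg}_j=0$ unless $|j-l|\leq1$, and $\n{fg}_j\leq\n{\widehat f}_{L^1}\leq C2^{3k/p}$ by Young's inequality. Since $s_1\leq0$,
\[
\n{fg}_{B^{s_1+s_2}}\leq C2^{\frac{3k}p}2^{l(\frac3p+s_1+s_2)}\leq C2^{k(\frac3p+s_1)}2^{l(\frac3p+s_2)}.
\]
If $k\in\{l-1,l\}$, then $\n{fg}_j=0$ unless $j\leq l+1$. With $1/q=1-2/p$, the inequalities of H\"older and Young give $\n{fg}_j\leq|A_j|^{1/p}\n{\widehat f*\widehat g}_{L^q}\leq C2^{3j/p}$. Since $6/p>2$,
\[
\n{fg}_{B^{s_1+s_2}}\leq C\sum_{j\leq l+1}2^{j(\frac6p+s_1+s_2)}\leq C2^{l(\frac6p+s_1+s_2)}.
\]
This proves \eqref{eq:prod}.

The choices $(s_1,s_2)=(0,0)$ and $(0,-2)$ give \eqref{eq:module}. By Cauchy--Schwarz, both $\n{f}_{B^{-1}}^2$ and $\n{f}_{B^0}^2$ are at most $\n{f}_X\n{f}_{B^1}$. Hence the choices $(0,0)$ and $(-1,-1)$ give
$\n{fg}_Y^2\leq C\n{f}_X\n{f}_{B^1}\n{g}_X\n{g}_{B^1}$,
which implies \eqref{eq:bilinear}. Finally, if $\n{h}_{B^0},\n{h'}_{B^0}\leq\gamma$, iterating \eqref{eq:module} yields
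\[
\n{h^nf}_Y\leq(C\gamma)^n\n{f}_Y,\qquad \n{(h^n-(h')^n)f}_Y\leq Cn(C\gamma)^{n-1}\n{h-h'}_{B^0}\n{f}_Y.
\]
Summing the Taylor series of $G$ gives \eqref{eq:comp} for small $\gamma$.
\end{proof}

\section{Linear analysis}\label{sec:lin}
In this section $F$ is prescribed, so that \eqref{eq:main} is linear. For each frequency it is a linear ordinary differential equation, whose unique solution is given by Duhamel's formula. By a \emph{triple} we mean a function $V=(a,b,m)$ with $b=\varepsilon\nabla a$, as in \eqref{eq:triple}. The data of Theorem~\ref{thm:main} satisfy $a_0\in B^{-3}\cap B^0=X\cap Y$ and $m_0\in X$, and the initial triple $V_0$ obeys
\begin{equation}\label{eq:data}
\n{V_0}_X\leq C\big(\n{a_0}_{X\cap Y}+\n{m_0}_X\big).
\end{equation}
We begin with the energy estimate.

\begin{lemm}\label{lem:energy}
If $F=0$, the solution of \eqref{eq:main} satisfies
\begin{equation}\label{eq:decay}
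|\widehat V(t,\xi)|\leq C\exp\Big(-\frac{c|\xi|^4t}{1+|\xi|^2}\Big)|\widehat{V_0}(\xi)|.
\end{equation}
If $F\in L^1(0,\infty;Y)$, then $V\in E$, and for $0<T\leq\infty$,
\begin{equation}\label{eq:maxreg}
\n{V}_{E_T}\leq C\big(\n{V_0}_X+\n{F}_{L^1(0,T;Y)}\big).
\end{equation}
\end{lemm}
\begin{proof}
Let $F=0$. Then $\partial_t\ha=-i\varepsilon^{-1}\xi\cdot\hatm$, $\partial_t\hb=\xi(\xi\cdot\hatm)$, and
\[
\partial_t\hatm=-\mu|\xi|^2\hatm-(\mu+\lambda)\xi(\xi\cdot\hatm)-\Omega\, e_3\times\hatm-i\varepsilon^{-1}\xi\ha-\kappa|\xi|^2\hb.
\]
Put $\mathcal E_0:=|\ha|^2+\kappa|\hb|^2+|\hatm|^2$ and $\mathcal E_1:=\Re\langle\hatm,\hb\rangle$, with the Hermitian product of $\mathbb C^3$. As $\hb=i\varepsilon\xi\ha$ is parallel to $\xi$ and $2\mu+\lambda=1$, we find
\begin{align*}
\partial_t\mathcal E_0&=-2\mu|\xi|^2|\hatm|^2-2(\mu+\lambda)|\xi\cdot\hatm|^2\leq-2\min\{\mu,1\}|\xi|^2|\hatm|^2,\\
\partial_t\mathcal E_1&=-|\xi|^2\big(|\ha|^2+\kappa|\hb|^2\big)+|\xi\cdot\hatm|^2-|\xi|^2\mathcal E_1-\Omega\Re\langle e_3\times\hatm,\hb\rangle\\
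&\leq-\tfrac12|\xi|^2\big(|\ha|^2+\kappa|\hb|^2\big)+C(1+|\xi|^2)|\hatm|^2.
\end{align*}
The last line uses $|\Omega||\hb|\leq c_0|\xi||\ha|$. For a small constant $\alpha>0$, it follows that
\[
\mathcal E:=\mathcal E_0+\frac{\alpha|\xi|^2}{1+|\xi|^2}\mathcal E_1\sim|\widehat V|^2,\qquad
\partial_t\mathcal E\leq-\frac{c|\xi|^4}{1+|\xi|^2}\mathcal E.
\]
This proves \eqref{eq:decay}. For general $F$, set $d_j:=2^{4j}/(1+2^{2j})$. Duhamel's formula and \eqref{eq:decay} give
\[
\sup_{0<t<T}\n{V(t)}_j+d_j\int_0^T\n{V}_j\,dt\leq C\n{V_0}_j+C\int_0^T\n{\div F}_j\,dt.
\]
Multiply by $2^{3j/p}(2^{-3j}+2^{-j})=2^{j(3/p+1)}/d_j$ and sum over $j$ to obtain \eqref{eq:maxreg}. Each dyadic piece of $V$ is continuous in time and their sum converges uniformly in $X$, so $V\in E$.
\end{proof}

We now turn to the effect of the fast oscillations. We shall use the elementary fact that a real analytic function on a connected open subset of $\R^n$ either vanishes identically or is nonzero almost everywhere (see, for example, \cite{Mi}).

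\begin{lemm}\label{lem:disp}
Let $L=(a_L,b_L,m_L)$ be the triple solving \eqref{eq:main} with $F=0$ and fixed data $a_0\in X\cap Y$, $m_0\in X$. Then
\begin{equation}\label{eq:small}
\n{b_L}_E+\n{L\otimes L}_{L^1(0,\infty;Y)}\longrightarrow0\qquad\text{as }|\Omega|\to\infty,
\end{equation}
uniformly for $0<\varepsilon\leq c_0/|\Omega|$.
\end{lemm}
\begin{proof}
\emph{Reduction to an $L^4$ norm.}
By \eqref{eq:bilinear}, $\n{fg}_{L^1(0,\infty;Y)}\leq C\n{f}_E\n{g}_E$. Together with \eqref{eq:data} and \eqref{eq:maxreg}, this shows that the left side of \eqref{eq:small} is a locally Lipschitz function of the data, uniformly in $\Omega$ and $\varepsilon$. By density, we may assume that $\widehat{a_0}$ and $\widehat{m_0}$ are bounded and supported in an annulus $K=\{R^{-1}\leq|\xi|\leq R\}$. In the rest of this proof, constants may depend on these data.

By \eqref{eq:decay},
\begin{equation}\label{eq:Lhat}
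|\widehat L(t,\xi)|\leq Ce^{-ct}\mathbf 1_K(\xi).
\end{equation}
Hence $\n{b_L}_E=\varepsilon\n{\nabla a_L}_E\leq C\varepsilon\to0$, and it remains to treat $f:=U\otimes U$, where $U:=(a_L,m_L)$. The function $\widehat f(t)$ is supported in $\{|\xi|\leq2R\}$ and bounded by $Ce^{-2ct}$. H\"older's inequality gives $2^{j(3/p-2)}\n{f}_j\leq C2^{j/4}\n{\widehat f}_{L^4}$. Summing over $2^j\leq2R$, we get
\[
\n{f(t)}_Y\leq C\n{\widehat f(t)}_{L^4}\leq C\n{\widehat f(t)}_{L^\infty}^{1/2}\n{\widehat f(t)}_{L^2}^{1/2}\leq Ce^{-ct}\n{U(t)}_{L^4}.
\]
So it suffices to show that $U\to0$ in $L^4((0,\infty)\times\R^3)$.

\smallskip
\emph{Integration by parts in time.}
Write $\partial_t\widehat U=iH\widehat U+S$, where $H=H(\xi)$ is the Hermitian $4\times4$ matrix defined by
\[
iH\binom{\ha}{\hatm}=-\binom{i\varepsilon^{-1}\xi\cdot\hatm}{i\varepsilon^{-1}\xi\ha+\Omega\, e_3\times\hatm}.
\]
The source $S$ consists of the viscous and capillary terms, so $|S|\leq C|\xi|^2|\widehat L|$. With $\delta:=\Omega\varepsilon$, the characteristic polynomial of $\varepsilon H$ is $z^4-(|\xi|^2+\delta^2)z^2+\delta^2\xi_3^2$. Its four roots are $\frac12(\pm|\xi+\delta e_3|\pm|\xi-\delta e_3|)$; compare \cite{NS,FW1}. The eigenvalues of $H$ are therefore
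\begin{equation}\label{eq:eigen}
\pm\frac1\varepsilon\,\sigma_\delta(\xi),\qquad\pm\,\Omega\,\frac{\xi_3}{\sigma_\delta(\xi)},\qquad\text{where }\ \sigma_\delta(\xi):=\frac{|\xi+\delta e_3|+|\xi-\delta e_3|}2\geq|\xi|.
\end{equation}
They are simple off the closed null set $\{\xi_3=0\}\cup\{\pm\delta e_3\}$, so the orthogonal eigenprojections are continuous off this set.

Let $\omega$ be one of these eigenvalues and $\Pi$ its projection. Then $\partial_t(e^{-it\omega}\Pi\widehat U)=e^{-it\omega}\Pi S$. By \eqref{eq:Lhat}, each component of $U$ is thus a sum of four functions $v$ of the form
\[
\widehat v(t,\xi)=e^{it\omega(\xi)}\beta(t,\xi),\qquad|\beta|+|\partial_t\beta|\leq Ce^{-ct}\mathbf 1_K(\xi).
\]
For a function $\psi$ on $\R^3$, put
\[
\Theta_\psi(\xi,\eta,\zeta):=\psi(\xi)+\psi(\eta)-\psi(\zeta)-\psi(\xi+\eta-\zeta).
\]
Plancherel's theorem for $v^2$ and Fubini's theorem give
\[
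\n{v}_{L^4_{t,x}}^4=\frac1{(2\pi)^9}\int_{K^3}\int_0^\infty e^{it\Theta_\omega}\beta(t,\xi)\beta(t,\eta)\overline{\beta(t,\zeta)\beta(t,\xi+\eta-\zeta)}\,dt\,d\xi\,d\eta\,d\zeta.
\]
The time integral is bounded by $C$ and, after one integration by parts, by $C/|\Theta_\omega|$. Hence
\begin{equation}\label{eq:L4}
\n{v}_{L^4_{t,x}}^4\leq C\int_{K^3}\frac{d\xi\,d\eta\,d\zeta}{1+|\Theta_\omega|}.
\end{equation}

\smallskip
\emph{The resonant set is null.}
Take any sequence of parameters with $|\Omega|\to\infty$ and $|\Omega|\varepsilon\leq c_0$. It is enough to show that the right side of \eqref{eq:L4} tends to zero along a subsequence, so we may assume that $\delta\to\delta_*\in[-c_0,c_0]$. By \eqref{eq:eigen}, there are factors $N\in\{\pm1/\varepsilon,\pm\Omega\}$ such that $|N|\to\infty$ and $\omega/N\to\psi$ pointwise on $\R^3\setminus\{0\}$, where
\[
\psi=\sigma_{\delta_*}\qquad\text{or}\qquad\psi=\xi_3/\sigma_{\delta_*}.
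\]
Both functions are real analytic on $\R^3\setminus\{\pm\delta_*e_3\}$. Neither is affine: both are nonconstant, the first is nonnegative, and the second is bounded.

Consequently $\Theta_\psi$ is real analytic on the complement in $\R^9$ of finitely many affine subspaces of codimension three, which is a connected open set of full measure. It does not vanish identically there, because
\[
(\partial_{\xi_k}\partial_{\eta_l}\Theta_\psi)(\xi,\xi,\xi)=-\partial_k\partial_l\psi(\xi)
\]
and $\psi$ is not affine. So $\Theta_\psi\neq0$ almost everywhere. Since $\Theta_\omega/N\to\Theta_\psi$, we conclude that $|\Theta_\omega|\to\infty$ almost everywhere. Dominated convergence in \eqref{eq:L4} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:pf}
There are three steps. We estimate the flux at a fixed time, construct the solution by a contraction, and prove uniqueness in the full class.

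\medskip
\noindent\textbf{First step: Estimates of the flux}

\begin{lemm}\label{lem:flux}
There is $\gamma_0=\gamma_0(p,P)\in(0,1]$ with the following property. Let $0<\gamma\leq\gamma_0$ and $M\geq1$, and let $V,V'\in X\cap B^1$ be triples such that
\begin{equation}\label{eq:bounds}
\n{b}_X,\ \n{b'}_X\leq\gamma,\qquad\n{V}_X,\ \n{V'}_X\leq M.
\end{equation}
Then $\n{\varepsilon a}_{L^\infty}\leq1/2$. Moreover, with $D:=V-V'$ and $C$ independent of $\gamma$ and $M$,
\begin{align}
\n{\mathcal F(V)}_Y&\leq C\n{V\otimes V}_Y+C\n{b}_X\n{V}_{B^1},\label{eq:F1}\\
\n{\mathcal F(V)-\mathcal F(V')}_Y&\leq C\gamma\n{D}_{B^1}+\frac{CM}\gamma\big(\n{V}_{B^1}+\n{V'}_{B^1}\big)\n{D}_X.\label{eq:F2}
\end{align}
\end{lemm}
\begin{proof}
Let $h=\varepsilon a$ and $h'=\varepsilon a'$. By \eqref{eq:basic},
\[
\n{h}_Y\leq C\n{b}_X\leq C\gamma,\qquad\n{h'}_Y\leq C\gamma,\qquad\n{h-h'}_Y\leq C\n{D}_X.
\]
Since
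\[
\partial_l\Big(\frac{hm}{1+h}\Big)=\frac{b_l\,m}{(1+h)^2}+\frac{h\,\partial_lm}{1+h},
\]
each entry of \eqref{eq:flux} is a linear combination, with coefficients depending only on $\mu$ and $\kappa$, of terms of the two forms
\[
G(h)\,V_kV_l\qquad\text{and}\qquad G(h)\,h\,\partial_lV_k.
\]
Here $V_k$ denotes a component of $V$, and $G(h)$ is one of $1$, $(1+h)^{-1}$, $(1+h)^{-2}$, $Q(h)$. Choose $\gamma_0$ so small that $\n{h}_{L^\infty}\leq1/2$ and \eqref{eq:comp} applies to these four functions. Then \eqref{eq:F1} follows from \eqref{eq:comp} and the bound $\n{h\,\partial_lV_k}_Y\leq C\n{h}_Y\n{V}_{B^1}$ given by \eqref{eq:module}.

For a term of the first form, the difference is
\[
(G(h)-G(h'))V_kV_l+G(h')(V_lD_k+V'_kD_l).
\]
Apply \eqref{eq:comp}, and then \eqref{eq:bilinear} with $\theta=1$ to $V_kV_l$ and with $\theta=\gamma/M$ to the other two products. The $Y$ norm is at most
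\[
CM\n{V}_{B^1}\n{D}_X+C\gamma\n{D}_{B^1}+\frac{CM}\gamma\big(\n{V}_{B^1}+\n{V'}_{B^1}\big)\n{D}_X.
\]
For a term of the second form, the difference is
\[
(G(h)-G(h'))\,h\,\partial_lV_k+G(h')\big((h-h')\partial_lV_k+h'\partial_lD_k\big).
\]
By \eqref{eq:comp} and \eqref{eq:module}, its $Y$ norm is at most $C\n{V}_{B^1}\n{D}_X+C\gamma\n{D}_{B^1}$. As $\gamma\leq1\leq M$, this proves \eqref{eq:F2}.
\end{proof}

\noindent\textbf{Second step: Global existence}

Let $L$ be the linear flow of Lemma~\ref{lem:disp}. By \eqref{eq:data} and \eqref{eq:maxreg}, we can fix $M\geq1$, independent of $\Omega$ and $\varepsilon$, such that $\n{L}_E\leq M-1$. For a triple $V$, let $\Phi(V)$ be the triple solving \eqref{eq:main} with the given data and the prescribed flux $F=\mathcal F(V)$.

Suppose that two triples $V,V'\in E$ satisfy \eqref{eq:bounds} on $[0,T]$. Their fluxes lie in $L^1(0,T;Y)$ by \eqref{eq:F1} and \eqref{eq:bilinear}. Fix $\gamma\in(0,\gamma_0]$ so small that \eqref{eq:maxreg} and \eqref{eq:F2} give
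\begin{equation}\label{eq:key}
\n{\Phi(V)-\Phi(V')}_{E_T}\leq\frac18\n{D}_{E_T}+\Gamma\int_0^T\big(\n{V}_{B^1}+\n{V'}_{B^1}\big)\n{D}_{E_t}\,dt,
\end{equation}
where $D=V-V'$ and $\Gamma:=CM/\gamma$. Set
\[
r:=\min\Big\{\frac\gamma4,\frac1{16\Gamma}\Big\},\qquad r_*:=re^{-8\Gamma M}.
\]
None of these constants depends on $\Omega$ or $\varepsilon$. By Lemma~\ref{lem:disp}, \eqref{eq:maxreg} and \eqref{eq:F1}, we can therefore choose $\Omega_0\geq c_0$ such that \eqref{eq:regime} implies
\begin{equation}\label{eq:center}
\n{b_L}_E\leq\frac\gamma4,\qquad\n{\Phi(L)-L}_E\leq C\n{\mathcal F(L)}_{L^1(0,\infty;Y)}\leq\frac{r_*}2.
\end{equation}

Fix such $\Omega$ and $\varepsilon$, and define
\[
w(T):=\exp\Big(8\Gamma\int_0^T\n{L}_{B^1}\,dt\Big),\qquad\n{f}_*:=\sup_{T>0}\frac{\n{f}_{E_T}}{w(T)}.
\]
Then $\n{f}_*\leq\n{f}_E\leq e^{8\Gamma M}\n{f}_*$. The set $\mathcal B$ of real-valued triples $V\in E$ with $\n{V-L}_*\leq r_*$ is thus complete for $\n{\cdot}_*$. Every $V\in\mathcal B$ satisfies $\n{V-L}_E\leq r$, and hence
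\begin{equation}\label{eq:strict}
\n{b(t)}_X\leq\frac\gamma2,\qquad\n{V(t)}_X\leq M-\frac12\qquad(t\geq0).
\end{equation}
So \eqref{eq:key} applies to all $V,V'\in\mathcal B$ and all $T>0$. Inserting $\n{V}_{B^1}\leq\n{L}_{B^1}+\n{V-L}_{B^1}$, and likewise for $V'$, we obtain
\begin{align*}
\n{\Phi(V)-\Phi(V')}_{E_T}
&\leq\Big(\frac18+2\Gamma r\Big)\n{D}_{E_T}+2\Gamma\n{D}_*\int_0^T\n{L}_{B^1}\,w\,dt\\
&\leq\frac14w(T)\n{D}_*+\frac14w(T)\n{D}_*.
\end{align*}
That is, $\n{\Phi(V)-\Phi(V')}_*\leq\frac12\n{V-V'}_*$. Taking $V'=L$ and using \eqref{eq:center}, we see that $\Phi$ maps $\mathcal B$ into itself. Its fixed point $V\in\mathcal B$ is a global solution in the class $E$. By \eqref{eq:strict} and the choice of $\gamma_0$, it satisfies $\rho=1+\varepsilon a\geq1/2$.

\medskip
\noindent\textbf{Third step: Uniqueness}

Let $V'\in E$ be any solution with the same data, and suppose that
\[
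T_0:=\sup\{T\geq0\ ;\ V=V'\text{ on }[0,T]\}
\]
is finite. By \eqref{eq:strict} and continuity in $X$, the bounds \eqref{eq:bounds} hold on $[0,T_1]$ for some $T_1>T_0$. On this interval $V'=\Phi(V')$, by uniqueness for the linear system. Thus \eqref{eq:key} gives
\[
\frac78\n{V-V'}_{E_T}\leq\Gamma\int_0^T\big(\n{V}_{B^1}+\n{V'}_{B^1}\big)\n{V-V'}_{E_t}\,dt\qquad(0<T\leq T_1).
\]
Gronwall's lemma yields $V=V'$ on $[0,T_1]$, contradicting the definition of $T_0$. Theorem~\ref{thm:main} is proved.\qed

\end{document}
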